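# Commuting Capelli elements for classical symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Nishiyama and Wachi found Capelli identities for the three families of see-saw pairs in which $(\mathfrak g,\mathfrak k)$ is of Hermitian type. We give closed formulas for all ten families of classical symmetric pairs, including two left open by Nishiyama and Wachi. Our Capelli elements commute with each other, so the identity becomes an equality of algebra homomorphisms defined on all of $S(\mathfrak p)^K$. In the Hermitian cases the formulas depend on parameters and specialize to the earlier ones, whose Capelli elements do not commute in general.

## Introduction

Let $(G,K)$ and $(M,H)$ be symmetric pairs inside a complex symplectic group which form a see-saw,
$$\begin{array}{ccc}G&&M\\ \cup&\times&\cup\\ K&&H.\end{array}$$
Thus $(G,H)$ and $(K,M)$ are dual pairs. By a theorem of Howe [H1], the algebras $U(\mathfrak g)^K$ and $U(\mathfrak m)^H$ have the same image under the Weil representation $\omega$.

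Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Following [LNW], a *pseudo-symmetrization map* is a $K$-equivariant linear map $\iota:S(\mathfrak p)\to U(\mathfrak g)$ such that $\iota(f)$ has principal symbol $f$ whenever $f$ is homogeneous. The problem posed there is to find, for generators $f$ of $S(\mathfrak p)^K$, explicit *Capelli elements* $C(f)\in U(\mathfrak m)^H$ with
$$\omega(\iota(f))=\omega(C(f)).$$

The classical symmetric pairs fall into ten families, which the see-saw matches in twos (see [HTW] and Table 1). Lee, Nishiyama and Wachi [LNW] solved the problem for three families. Nishiyama and Wachi [NW] studied their three partners. They solved one, and for the other two they computed the differential operators but left the Capelli elements open. We know of no earlier identities for the last four families. For the central Capelli identities of dual pairs, see [HU], [MN] and [I].

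We solve the problem for all ten families, in such a way that $\iota$ and $C$ are both multiplicative on $S(\mathfrak p)^K$ (Theorem 1.1). The formulas are given in Theorems 2.1 and 3.1. Theorem 2.1 contains the three identities of [LNW] as special values of its parameters. Those values do not give multiplicativity (Proposition 2.5).

Much is known about commutative subalgebras of $U(\mathfrak g)^K$ apart from Capelli identities.

- Such subalgebras arise from twisted Yangians ([NO], [JZ]) and from cyclotomic Gaudin models [VY]. Our Capelli elements in §2 are transfer matrices, and we prove their commutativity by a form of Sklyanin's argument [Sk]. For related dualities in type A, see [FRU].
- Panyushev and Yakimova [PY] conjectured that symmetrization quantizes a Poisson-commutative algebra containing $S(\mathfrak p)^K$. Theorem 3.1(2) is a statement of this kind for $S(\mathfrak p)^K$ itself. For the pairs $(\mathfrak l\oplus\mathfrak l,\mathfrak l)$, commuting symmetrized generators are due to Yakimova [Y]. The corresponding result for shift-of-argument algebras is in [MY].

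Our contribution is the explicit matching of commuting elements on the two sides of every classical see-saw.

### Notation

Subscripts of matrix Lie algebras denote matrix sizes, so $\mathfrak{sp}_n$ requires $n$ to be even. We write $A^\top$ for the transpose, $A^*$ for the conjugate transpose, and $A^\dagger$ for the adjoint with respect to a bilinear form. We put $(u)_a=u(u+1)\cdots(u+a-1)$. The full symmetrization map is $\operatorname{sym}$, and $\mathbb E$ denotes expectation. Generating functions are formal power series.

## 1. Capelli identities for classical see-saw pairs

### 1.1. The ten cases

Let $\mathcal U$ and $\mathcal V$ be complex vector spaces of dimensions $n$ and $m$. We consider two situations.

- The spaces carry no forms, and $W=(\mathcal U\otimes\mathcal V)\oplus(\mathcal U\otimes\mathcal V)^*$.
- One space is orthogonal, the other is symplectic, and $W=\mathcal U\otimes\mathcal V$.

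Accordingly $\mathfrak a(\mathcal U)$ and $\mathfrak a(\mathcal V)$ denote the general linear or the isometry Lie algebras. Let $\theta$ be an involution of $\mathcal V$ with eigenspaces of dimensions $p,q\ge1$. If there are forms, we require $\theta^\dagger=\pm\theta$. When $\theta^\dagger=-\theta$, we write $p=q=k$. Put
$$\mathfrak q=\{Y\in\operatorname{End}\mathcal U: Y\otimes\theta\in\mathfrak{sp}(W)\},\qquad \mathfrak b=\mathfrak a(\mathcal U)\otimes1\ \oplus\ \mathfrak q\otimes\theta .$$
The symmetric pairs $(\mathfrak a(\mathcal V),\mathfrak a(\mathcal V)^\theta)$ and $(\mathfrak b,\mathfrak a(\mathcal U))$ form a see-saw.

**Table 1.** The classical see-saw pairs.

| Case | $(\mathfrak a(\mathcal V),\mathfrak a(\mathcal V)^\theta)$ | $(\mathfrak b,\mathfrak a(\mathcal U))$ |
|---|---|---|
| $\mathbb R$ | $(\mathfrak{sp}_{2k},\mathfrak{gl}_k)$ | $(\mathfrak{gl}_n,\mathfrak o_n)$ |
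| $\mathbb C$ | $(\mathfrak{gl}_{p+q},\mathfrak{gl}_p\oplus\mathfrak{gl}_q)$ | $(\mathfrak{gl}_n\oplus\mathfrak{gl}_n,\mathfrak{gl}_n)$ |
| $\mathbb H$ | $(\mathfrak o_{2k},\mathfrak{gl}_k)$ | $(\mathfrak{gl}_n,\mathfrak{sp}_n)$ |
| O | $(\mathfrak o_{p+q},\mathfrak o_p\oplus\mathfrak o_q)$ | $(\mathfrak{sp}_n\oplus\mathfrak{sp}_n,\mathfrak{sp}_n)$ |
| S | $(\mathfrak{sp}_{p+q},\mathfrak{sp}_p\oplus\mathfrak{sp}_q)$ | $(\mathfrak o_n\oplus\mathfrak o_n,\mathfrak o_n)$ |

In these five cases $(\mathfrak g,\mathfrak k)$ is the first pair and $(\mathfrak m,\mathfrak h)$ is the second. Exchanging the pairs gives Cases $\mathbb R',\mathbb C',\mathbb H'$, O′ and S′. The groups $K$ and $H$ are products of full general linear, orthogonal or symplectic groups. The cases solved in [LNW] are $\mathbb R,\mathbb C,\mathbb H$. In [NW], Case $\mathbb C'$ is solved and Cases $\mathbb R',\mathbb H'$ are left open.

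We regard $\omega$ as a homomorphism into the Weyl algebra of $W$, so the results apply to every real form. Let $\mathsf w$ be the symmetrization map from $S(W)$ to the Weyl algebra. For $Y\in\mathfrak{sp}(W)$ we have $\omega(Y)=\mathsf w(\mu(Y))$, where $\mu(Y)\in S^2(W)$ is determined by $[\omega(Y),w]=Yw$ for $w\in W$. We extend $\mu$ multiplicatively to $S(\mathfrak{sp}(W))$.

The graded map associated with $\omega$ is $\mu$. Hence the second fundamental theorem of invariant theory gives:
$$\omega\text{ is injective on }U(\mathfrak a(\mathcal V))\text{ if }n\gg m,\text{ and on }U(\mathfrak b)\text{ if }p,q\gg n.\tag{1.1}$$

### 1.2. The multiplicative Capelli identity

**Theorem 1.1.** *In each of the ten cases, and in all dimensions, there are a pseudo-symmetrization map $\iota$ which is multiplicative on $S(\mathfrak p)^K$ and an algebra homomorphism $C:S(\mathfrak p)^K\to U(\mathfrak m)^H$ such that*
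$$\omega(\iota(f))=\omega(C(f))\qquad\text{for all }f\in S(\mathfrak p)^K .$$
*On free generators, $\iota$ and $C$ are given by the elements $X_d$ and $C_d$ of Theorem 2.1 (with $u=-d$, $v=0$) and of Theorem 3.1.*

*Proof.* Those theorems provide commuting elements $X_d\in U(\mathfrak g)^K$ whose principal symbols $f_d$ freely generate $S(\mathfrak p)^K$. They also provide commuting elements $C_d\in U(\mathfrak m)^H$ with $\omega(X_d)=\omega(C_d)$. Define the two homomorphisms by $f_d\mapsto X_d$ and $f_d\mapsto C_d$. On the nontrivial $K$-isotypic components of $S(\mathfrak p)$, put $\iota=\operatorname{sym}$. ∎

## 2. Capelli identities with parameters for pairs of Hermitian type

### 2.1. Cases $\mathbb R$, $\mathbb C$ and $\mathbb H$

We use the Fock model of [LNW]. Let $x$ and $y$ be matrices of variables of sizes $n\times p$ and $n\times q$, and let $\partial_x,\partial_y$ be the matrices of the corresponding derivatives. In Case $\mathbb C$ all variables are independent. In Case $\mathbb R$ we put $y=x$ and $\partial_y=\partial_x$. In Case $\mathbb H$ we put $y=J_nx$ and $\partial_y=J_n\partial_x$, where $J_n$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

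There are matrices $\mathbf E,\mathbf E'$ over $U(\mathfrak m)$ and $\mathbf G,\mathbf F,\mathbf H,\mathbf H'$ over $U(\mathfrak g)$ with
$$\begin{aligned}\omega(\mathbf E)&=x\partial_x^\top,&\omega(\mathbf G)&=x^\top y,&\omega(\mathbf H)&=x^\top\partial_x,\\ \omega(\mathbf E')&=y\partial_y^\top,&\omega(\mathbf F)&=\partial_y^\top\partial_x,&\omega(\mathbf H')&=y^\top\partial_y .\end{aligned}\tag{2.1}$$
The entries of $\mathbf E+p/2$ and $\mathbf E'+q/2$ span $\mathfrak m$. The entries of $\mathbf G$ and $\mathbf F$ span $\mathfrak p^+$ and $\mathfrak p^-$, and those of $\mathbf H+n/2$ and $\mathbf H'+n/2$ span $\mathfrak k$. These elements of $\mathfrak g$ do not depend on $n$.

The entries of $\mathbf E$ satisfy the relations of $\mathfrak{gl}_n$, and we identify a matrix $Y$ with $\sum Y_{ij}\mathbf E_{ij}$. The *special symmetrization* $\kappa$ (see [Ol]) maps commutative polynomials in these entries to the enveloping algebra. It is defined by
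$$\kappa(e^Y)=\exp(\log(1+Y)),$$
where the logarithm is that of matrices and the exponential is taken in the enveloping algebra. In particular,
$$\kappa(e^Y)\,\kappa(e^{Y'})=\kappa(e^{Y+Y'+YY'}).\tag{2.2}$$
We define $\kappa$ in the same way for $\mathbf H$, and factorwise in Case $\mathbb C$. For $\mathfrak g$ we put
$$\kappa\bigl(f_+(\mathbf G)f_0(\mathbf H,\mathbf H')f_-(\mathbf F)\bigr)=f_+(\mathbf G)\,\kappa(f_0)\,f_-(\mathbf F).$$
These maps are equivariant under $M$ and $K$ respectively.

By Taylor's formula, the normally ordered exponential of $\omega(Y)$ is the substitution $x\mapsto(1+Y)^\top x$, which is also $\omega\kappa(e^Y)$. The same reasoning applies to $\mathbf H$. Therefore, on both sides, **$\omega\kappa(f)$ is obtained by substituting (2.1) into $f$ and writing all derivatives on the right.**

For $I=\{i_1<\dots<i_l\}$ and $J=\{j_1<\dots<j_l\}$ in $\{1,\dots,n\}$, define the column determinant
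$$L(u)_{IJ}=\det\bigl(\mathbf E_{i_aj_b}+(u+l-b)\delta_{i_aj_b}\bigr)_{1\le a,b\le l}.$$
Define $L'(u)$ likewise from $\mathbf E'$. The Capelli elements are
$$C_d(u,v)=\sum_{|I|=|J|=d}L(u)_{IJ}\,L'(v)_{IJ}\quad(\mathbb R,\mathbb C),\qquad C_d(u)=\sum_{I,J}L(u)_{IJ}\quad(\mathbb H).$$
In the last sum, $I$ and $J$ run over the unions of $d$ of the pairs $\{2i-1,2i\}$.

Let $\varepsilon=1$ in Cases $\mathbb R,\mathbb C$ and $\varepsilon=1/2$ in Case $\mathbb H$. Define commutative polynomials $P_d(s,t)$ by
$$\sum_{d\ge0}z^dP_d(s,t)=\left[(1+zst)^{n-p-q}\det\begin{pmatrix}1+zt(s+\mathbf H)&\mathbf G\\-z\mathbf F&1+zs(t+\mathbf H'^\top)\end{pmatrix}\right]^{\varepsilon}.\tag{2.3}$$
Define a linear functional on $\mathbb C[s,t]$ by
$$\langle s^at^b\rangle=\begin{cases}(u)_a(v)_b\,\dfrac{u+a-v-b}{u-v}&(\mathbb R),\\[4pt](u)_a(v)_b&(\mathbb C),\\ (u)_{a+b}&(\mathbb H).\end{cases}$$
In Case $\mathbb R$, transposing the block matrix shows that $P_d$ is symmetric in $s,t$. So $\langle P_d\rangle$ is a polynomial in $u,v$ in this case too. Put
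$$X_d(u,v)=\kappa\langle P_d\rangle\in U(\mathfrak g)^K .$$
In Case $\mathbb H$ the parameter $v$ is to be ignored.

The polynomial $P_d$ is homogeneous of degree $2d$ in $s,t$ and the matrix entries. Hence the principal symbol of $X_d(u,v)$ is $P_d(0,0)$, the coefficient of $z^d$ in $\det(1+z\mathbf G\mathbf F)^\varepsilon$. For $1\le d\le\varepsilon\min(p,q)$ these are, up to sign, the free generators of $S(\mathfrak p)^K$ used in [LNW].

**Theorem 2.1.** *In Cases $\mathbb R$, $\mathbb C$ and $\mathbb H$ the following hold.*

1. *For all $d,u,v$, the element $C_d(u,v)$ is $H$-invariant and $\omega(X_d(u,v))=\omega(C_d(u,v))$.*
2. *Assume $u+v+d=u'+v'+d'$ in Cases $\mathbb R,\mathbb C$, and $u+d=u'+d'$ in Case $\mathbb H$. Then*
$$[C_d(u,v),C_{d'}(u',v')]=0,\qquad[X_d(u,v),X_{d'}(u',v')]=0 .$$

Take $(u,v)=(-1,0)$ in Case $\mathbb R$, and $u=v=0$ in the other two cases. Then $\langle\cdot\rangle$ is evaluation at $s=t=0$, and (1) gives the three Capelli identities of [LNW].

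We first compute with commuting symbols.

**Lemma 2.2.** *After the substitution (2.1), with $x,y,\partial_x,\partial_y$ treated as commuting, the expression in square brackets in (2.3) equals $\det(1+z(\mathbf E+s)(\mathbf E'+t)^\top)$.*

*Proof.* Put $w=1+zst$ and
$$N=\begin{pmatrix}zt&1\\-z&zs\end{pmatrix}\otimes1_n,\qquad Z=\operatorname{diag}(\partial_x,y),\qquad Z'=\operatorname{diag}(x^\top,\partial_y^\top).$$
The block matrix in (2.3) is $w+Z'NZ$, and $\det N=(zw)^n$. Its determinant is therefore
$$w^{p+q-2n}\det N\,\det(wN^{-1}+ZZ')=w^{p+q-n}z^n\det\begin{pmatrix}s+\mathbf E^\top&-1/z\\1&t+\mathbf E'\end{pmatrix}.$$
This equals $w^{p+q-n}\det(1+z(\mathbf E+s)(\mathbf E'+t)^\top)$. ∎

**Lemma 2.3.** *We have $\sum_dz^dC_d(u,v)=\kappa\bigl\langle\det(1+z(\mathbf E+s)(\mathbf E'+t)^\top)^\varepsilon\bigr\rangle$.*

*Proof.* Let $\xi_1,\xi_2,\eta_1,\eta_2$ be columns of $n$ anticommuting variables. Put $Y_a=\xi_a\eta_a^\top$ and $T_{ab}=\xi_a^\top\eta_b$. Expanding $\operatorname{tr}\log$ gives
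$$\det(1+Y_a)=(1-T_{aa})^{-1},\qquad\det(1+Y_1+Y_2)=\det(1-T)^{-1}.$$

The coefficients of $e^{Y_1}$, as a polynomial in $\xi_1,\eta_1$, are the minors of $\mathbf E$. The classical Capelli identity says that $\kappa(\det\mathbf E_{IJ})=L(0)_{IJ}$. The automorphism $\mathbf E\mapsto\mathbf E+u$ multiplies $\kappa(e^Y)$ by $\det(1+Y)^u$. So the $L(u)_{IJ}$ are the corresponding coefficients of $\det(1+Y_1)^u\kappa(e^{Y_1})$. Since $(1-T_{11})^{-u}=\sum_a(u)_aT_{11}^a/a!$, we obtain
$$L(u)_{IJ}=\kappa\bigl(\det(\mathbf E+s)_{IJ}\bigr)\Big|_{s^a\mapsto(u)_a}.\tag{2.4}$$

Case $\mathbb C$ now follows from the Cauchy–Binet formula. Case $\mathbb H$ follows from its Pfaffian analogue
$$\det(1+zAJ_nA^\top J_n^\top)^{1/2}=\sum_dz^d\sum_{I,J}\det A_{IJ},$$
where $I,J$ are unions of $d$ pairs.

In Case $\mathbb R$, let $\mathcal B$ be the Berezin integral with weight $\exp(\xi_1^\top\xi_2-z^{-1}\eta_1^\top\eta_2)$, normalized by $\mathcal B(1)=1$. It pairs the coefficient indexed by $(I,J)$ in $\xi_1,\eta_1$ with the same coefficient in $\xi_2,\eta_2$, with weight $z^{|I|}$. By (2.2),
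$$\sum_dz^dC_d(u,v)=\kappa\,\mathcal B\bigl(\det(1+Y_1)^u\det(1+Y_2)^v\,e^{Y_1(1+Y_2)+Y_2}\bigr).$$
Take $(1+Y_2)^\top\eta_1$ as a new variable in place of $\eta_1$. The weight is unchanged because $\eta_2^\top\eta_2=0$, and the integral acquires the factor $\det(1+Y_2)$. Thus
$$\sum_dz^dC_d(u,v)=\kappa\,\mathcal B\bigl(\det(1-T)^{-u}(1-T_{22})^{u-v-1}e^{Y_1+Y_2}\bigr).\tag{2.5}$$

By polynomiality we may assume that $u,v$ are distinct positive reals. Let $\sigma$ be a random positive definite Hermitian $2\times2$ matrix with density proportional to $\sigma_{11}^{u-v-1}(\det\sigma)^{v-1}e^{-\operatorname{tr}\sigma}$. Integrating successively over $\sigma_{12}$, $\det\sigma/\sigma_{11}$ and $\sigma_{11}$ gives Gindikin's formula
$$\mathbb E\,e^{\operatorname{tr}\sigma T}=\det(1-T)^{-u}(1-T_{22})^{u-v-1}.$$

Both $\mathcal B$ and $Y_1+Y_2$ are invariant when $SL_2$ acts on $(\xi_1,\xi_2)$ and contragrediently on $(\eta_1,\eta_2)$. So inside $\mathcal B$ we may replace $\sigma$ by the diagonal matrix of its eigenvalues $s,t$. Then (2.5) becomes
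$$\kappa\,\mathbb E\det(1+z(\mathbf E+s)(\mathbf E+t)^\top).$$
The Jacobian of diagonalization is $(s-t)^2$. For the invariant measure on a conjugacy class, $\sigma_{11}$ is uniform between $s$ and $t$. Hence the density of $(s,t)$ is proportional to
$$(s-t)(s^{u-1}t^{v-1}-s^{v-1}t^{u-1})e^{-s-t}.$$
On symmetric polynomials, the expectation for this density is $\langle\cdot\rangle$. ∎

*Proof of Theorem 2.1(1).* By Lemma 2.3, $C_d(u,v)$ is the image under $\kappa$ of an $H$-invariant polynomial. By Lemmas 2.2 and 2.3, the operators $\omega(X_d(u,v))$ and $\omega(C_d(u,v))$ have the same normally ordered symbol. ∎

### 2.2. Commutativity of the Capelli elements

Write $\Lambda^d=\Lambda^d\mathbb C^n$, with its standard orthonormal basis. Let $\mathcal L_d(a)\in\operatorname{End}\Lambda^d\otimes U(\mathfrak m)$ be the matrix with entries $L(a-\frac{d-1}2)_{IJ}$. For $d\ge d'$ we have $\Lambda^d\otimes\Lambda^{d'}=\bigoplus_lW_l$, where $W_l$ is the irreducible $GL_n$-module with column lengths $d+l$ and $d'-l$. The next lemma is well known.

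**Lemma 2.4.** *Let $R(z)$ act on $W_l$ by the scalar*
$$\rho_l(z)=\prod_{j=1}^l\frac{z+(d-d')/2+j}{z-(d-d')/2-j}.$$
*Then, with $\mathcal L_d$ and $\mathcal L_{d'}$ acting on the first and second factors,*
$$R(a-b)\,\mathcal L_d(a)\,\mathcal L_{d'}(b)=\mathcal L_{d'}(b)\,\mathcal L_d(a)\,R(a-b).\tag{2.6}$$
*Moreover $R(z)^\top=R(z)$ and $R(z)R(-z)=1$, and $R(0)=(-1)^l$ on $W_l$.*

*Proof.* The fusion procedure ([KRS], [Mo]) gives a nonzero $GL_n$-equivariant solution $R(z)$ of (2.6), rational in $z=a-b$. We recall how to find its eigenvalues.

Let the $\mathbf E_{ij}$ act on $\mathbb C^n$ as matrix units, so that $\kappa(e^Y)$ acts as $1+Y$. Denote by $e^1_{ij},e^2_{ij}$ the actions of $\mathfrak{gl}_n$ on the two exterior powers. By (2.4), $\mathcal L_d(a)$ becomes proportional to $a+\frac{d-1}2+\sum e^1_{ij}\mathbf E_{ij}$. Thus (2.6) yields $R(A+N)=(A+N')R$, where
$$A=\bigl(b+\tfrac{d'-1}2\bigr)e^1_{ij}+\bigl(a+\tfrac{d-1}2\bigr)e^2_{ij},\qquad N=\sum_re^1_{ir}e^2_{rj},\qquad N'=\sum_re^2_{ir}e^1_{rj}.$$

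With $\Omega=\sum e^1_{ij}e^2_{ji}$ we have $N'-N=[\Omega,e^1_{ij}]$. Also $\sum_re_{ir}e_{rj}=(n-d+1)e_{ij}$ on $\Lambda^d$. It follows that $A+\frac12(N+N')+ze^1_{ij}$ comes from the diagonal action of $U(\mathfrak{gl}_n)$, so it commutes with $R$. Hence
$$R\bigl(ze^1_{ij}+\tfrac12[\Omega,e^1_{ij}]\bigr)=\bigl(ze^1_{ij}-\tfrac12[\Omega,e^1_{ij}]\bigr)R .$$

The operators $e^1_{ij}$ change $l$ by at most one. They link $W_{l-1}$ to $W_l$ nontrivially, since the tensor product is irreducible under $\mathfrak{gl}_n\oplus\mathfrak{gl}_n$. The eigenvalue of $\Omega$ drops by $d-d'+2l$ from $W_{l-1}$ to $W_l$. This gives the stated ratio $\rho_l/\rho_{l-1}$. The last assertions follow from the formula and the orthogonality of the $W_l$. ∎

*Proof of Theorem 2.1(2).* We may assume $d\ge d'$.

*Case $\mathbb H$.* We have $C_d(u)=w_d^\top\mathcal L_{2d}(u+d-\frac12)w_d$, where $w_d=\sum_Ie_I\in\Lambda^{2d}$ is the $Sp_n$-invariant vector. A polynomial $GL_n$-module which is irreducible has an $Sp_n$-invariant vector only if all its columns have even length [H2]. So $w_d\otimes w_{d'}$ lies in the sum of the $W_l$ with $l$ even, and it is fixed by $R(0)$. The matrix coefficient of (2.6) at this vector says that $C_d(u)$ and $C_{d'}(u')$ commute.

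*Cases $\mathbb R$ and $\mathbb C$.* Number the factors of $\Lambda^d\otimes\Lambda^d\otimes\Lambda^{d'}\otimes\Lambda^{d'}$ from 1 to 4, and put $w=\sum e_I\otimes e_I\otimes e_J\otimes e_J$. Let $L_1,\dots,L_4$ be $L(u),L'(v),L(u'),L'(v')$ on these factors. The two products to be compared are
$$w^\top L_1L_2L_3L_4w\qquad\text{and}\qquad w^\top L_3L_4L_1L_2w .$$
The centred parameters $a_1=u+\frac{d-1}2,\dots,a_4=v'+\frac{d'-1}2$ satisfy $a_1+a_2=a_3+a_4$. By polynomiality we may assume that they are otherwise generic. Put $a=a_1-a_3$ and $c=a_2-a_3$. By (2.6), we have $\mathcal RL_1L_2L_3L_4=L_3L_4L_1L_2\mathcal R$ with
$$\mathcal R=R_{13}(a)R_{24}(-a)\quad(\mathbb C),\qquad\mathcal R=R_{14}(-c)R_{13}(a)R_{24}(-a)R_{23}(c)\quad(\mathbb R).$$
It suffices to show that $\mathcal R$ and $\mathcal R^\top$ fix $w$.

Regard tensors as operators from the factors $(2,4)$ to the factors $(1,3)$. Then $w$ is the identity, and the symmetric operator $R_{13}(a)R_{24}(-a)$ is conjugation by $R(a)$. This settles Case $\mathbb C$.

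For Case $\mathbb R$, note that $\Lambda^d\otimes\Lambda^{d'}$ is multiplicity-free under $O_n$. Indeed, by skew $(O_n,\mathfrak o_4)$-duality [H2], its multiplicity spaces are weight spaces of irreducible $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$-modules. Consequently $R_{13}(a)R_{24}(-a)$ fixes every $O_n$-invariant tensor. Since $R_{23}(c)w=R_{14}(c)w$ is such a tensor,
$$\mathcal Rw=R_{14}(-c)R_{14}(c)w=w .$$
The same argument, with the factors in reverse order, gives $\mathcal R^\top w=w$.

Finally, $[X_d(u,v),X_{d'}(u',v')]$ is a polynomial in $n$ with coefficients in $U(\mathfrak g)$. By what we have proved and (1.1), it vanishes for all large admissible $n$. Hence it vanishes identically. ∎

The parameters are needed for commutativity.

**Proposition 2.5.** *In Case $\mathbb R$ with $n\ge4$, the Capelli elements $C_2(-1,0)$ and $C_3(-1,0)$ of [LNW] do not commute.*

*Proof.* Let $D$ be the derivation with $D\mathbf E_{ij}=\delta_{ij}$. The elements $\widetilde C_d=e^{-dD/2}C_d(-1,0)$ commute by Theorem 2.1. Our commutator is $e^{3D/2}[e^{-D/2}\widetilde C_2,\widetilde C_3]$. Its symbol in degree 8 is $-\frac12\{D\phi_2,\phi_3\}$, where $\phi_d(A)=\operatorname{tr}\Lambda^d(AA^\top)$.

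We have $D\phi_2=2\operatorname{tr}A\operatorname{tr}AA^\top-2\operatorname{tr}A^2A^\top$. Take gradients with respect to the trace form at $A=ae_{12}+be_{23}+ce_{44}$. Then $[A,\nabla\phi_3]=2a^2b^2c^2(e_{11}-e_{33})$. The $(1,1)$ and $(3,3)$ entries of $\nabla D\phi_2$ differ by $-2(a^2-b^2)$. So the Poisson bracket takes the value $\pm4a^2b^2c^2(a^2-b^2)$, which is not identically zero. ∎

## 3. Capelli identities for the remaining symmetric pairs

### 3.1. Generators and Capelli elements

Put $\beta=1$ if there are no forms, and $\beta=1/2$ otherwise. We identify each of $\mathfrak a(\mathcal U)$, $\mathfrak q$, $\mathfrak a(\mathcal V)$ with its dual by the form $\beta\operatorname{tr}(YY')$, with the trace taken on $\mathcal U$ or $\mathcal V$.

In the primed cases, $S(\mathfrak p)$ consists of the polynomial functions of $Q\in\mathfrak q$, and $S(\mathfrak m)$ of those of $B\in\mathfrak a(\mathcal V)$. In Cases O and S, the variable $Q\in\mathfrak a(\mathcal V)$ anticommutes with $\theta$. There $S(\mathfrak m)$ consists of the functions of $A_1,A_2\in\mathfrak a(\mathcal U)$, corresponding to the summands $\mathfrak a(\mathcal U)\otimes\pi_i$, where $\pi_{1},\pi_2=(1\pm\theta)/2$.

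Choose $\alpha$ from Table 2.

**Table 2.** The constants.

| Case | $\alpha$ | $\gamma_l$ | $\nu$ |
|---|---|---|---|
| $\mathbb R'$ | $1/2$ or $-1$ | $\lvert\alpha\rvert^{-l}(\alpha n)_l$ | $\alpha m$ |
| $\mathbb C'$ | $1$ or $-1$ | $(\alpha n)_l$ | $\alpha m$ |
| $\mathbb H'$ | $1$ or $-1/2$ | $\lvert\alpha\rvert^{-l}(\alpha n)_l$ | $\alpha m$ |
| S′, O′ | $1$, $-1$ respectively | $(\alpha n-1)_l$ | $\alpha m$ |
| O, S | $1/2$, $-1/2$ respectively | $2^l(\alpha p)_{l/2}(\alpha q)_{l/2}$ | $2\alpha n$ |

In the last two rows only even degrees are used. A quotient $\gamma_d/\gamma_l$ with $l\le d$ is read as a polynomial in the dimensions.

Define $f_d\in S(\mathfrak p)^K$ and $g_{l,i}\in S(\mathfrak m)^H$ by
$$\sum_dt^df_d=\det(1-tQ)^{-\alpha},\qquad\sum_{l,i}t^lu^ig_{l,i}=\begin{cases}\det(1-t\theta(B+u))^{-\alpha}&\text{(primed cases)},\\ \det(1-t^2A_1A_2)^{-\alpha}&\text{(O, S)}.\end{cases}$$
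The algebra $S(\mathfrak p)^K$ is freely generated by the $\operatorname{tr}Q^d$, and hence by the $f_d$, in the following positive degrees:

- $d\le n$ in Cases $\mathbb R',\mathbb C'$, and $d\le n/2$ in Case $\mathbb H'$;
- even $d\le n$ in Cases O′ and S′;
- even $d\le2\min(p,q)$ in Case O, and even $d\le\min(p,q)$ in Case S.

Define numbers $a_\nu(d,l)$ and $b_\nu(d,l)$ by
$$\sum_da_\nu(d,l)t^d=\frac{(2\tanh\frac t2)^l}{(\cosh\frac t2)^{\nu}},\qquad\sum_db_\nu(d,l)t^d=\frac{(2\operatorname{artanh}\frac t2)^l}{(1-t^2/4)^{\nu/2}}.$$
They vanish unless $d-l$ is even and nonnegative. Put $c_j=(2j+1)!$ in Cases $\mathbb R',\mathbb H'$, and $c_j=(2j)!$ otherwise. Set
$$D_l=\begin{cases}\operatorname{sym}(g_{l,0})&(\alpha=\pm1/2),\\[2pt] \displaystyle\sum_{0\le2j\le l}c_j\,b_{\alpha n}(l,l-2j)\operatorname{sym}(g_{l,2j})&(\alpha=\pm1).\end{cases}$$

**Theorem 3.1.** *In each case of Table 2, put*
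$$X_d=\operatorname{sym}(f_d)\in U(\mathfrak g)^K,\qquad C_d=\sum_{\substack{0\le l\le d\\ l\equiv d\ (2)}}\frac{\gamma_d}{\gamma_l}\,a_\nu(d,l)\,D_l\in U(\mathfrak m)^H .$$
*Then, for all $d$ and $d'$:*

1. $\omega(X_d)=\omega(C_d)$;
2. $[X_d,X_{d'}]=0$ *and* $[C_d,C_{d'}]=0$.

For example, take Case $\mathbb R'$ with $\alpha=-1$, and let $E$ be the matrix of standard generators of $\mathfrak{gl}_n$. Then $(-1)^dX_d$ is the sum of the symmetrized principal $d\times d$ minors of $E+E^\top$. The element $C_d$ is a linear combination of symmetrized principal minors of $B$. In degree two, $C_2=\operatorname{sym}(\operatorname{tr}\Lambda^2(\theta B))+kn(n+2)/4$.

Again we begin with the principal symbols.

**Lemma 3.2.** *We have $\mu(f_l)=\mu(g_{l,0})$.*

*Proof.* At a point of $W^*$, the functional $Y\mapsto\mu(Y)$ on $\mathfrak{gl}(\mathcal U\otimes\mathcal V)$ or $\mathfrak{sp}(\mathcal U\otimes\mathcal V)$ equals $\beta\operatorname{tr}(Y\Pi)$, where $\Pi$ is an element of that Lie algebra of rank at most one. Write $\Pi_{(a,i),(b,j)}=z_{ai}z'_{bj}$. Taking partial traces gives $B=z^\top z'$.

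In the primed cases $Q^\top=z'\theta z^\top$, so $\det(1-tQ)=\det(1-t\theta B)$. In Cases O and S we have $A_i^\top=z'\pi_iz^\top$ and $Q=\pi_1B\pi_2+\pi_2B\pi_1$. Hence
$$\det(1-t^2A_1A_2)=\det(1-t^2\pi_2B\pi_1B)=\det(1-tQ).\qquad∎$$

The next lemma is a form of Mehler's formula (compare [BMP]).

**Lemma 3.3.** *Let $Y\in\mathfrak{sp}(W)$ be semisimple, with nonzero eigenvalues $r$ and $-r$, each of multiplicity $\nu$. Then, with powers taken in the symmetric algebra inside $\mu$,*
$$\frac{\omega(Y)^d}{d!}=\sum_la_\nu(d,l)\,r^{d-l}\,\frac{\mathsf w\mu(Y^l)}{l!},\qquad\frac{\mathsf w\mu(Y^d)}{d!}=\sum_lb_\nu(d,l)\,r^{d-l}\,\frac{\omega(Y)^l}{l!}.$$
*If instead $Y$ has square zero on $W$, then $\mathsf w\mu(Y^d)=\omega(Y)^d$.*

*Proof.* In a suitable symplectic basis, $\mu(Y)=r\sum_{i\le\nu}x_i\partial_i$. For $h=x\partial$ the Moyal formula gives
$$\mathsf w(h)\,\mathsf w(h^j)=\mathsf w(h^{j+1})-\tfrac{j^2}4\,\mathsf w(h^{j-1}).$$
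It follows that $\Phi(t)=(\cosh\frac t2)^{-1}\mathsf w(e^{2\tanh(t/2)h})$ satisfies $\Phi'=\mathsf w(h)\Phi$. Taking the product over $i$, we get
$$e^{t\omega(Y)}=(\cosh\tfrac{tr}2)^{-\nu}\,\mathsf w\exp\bigl(\tfrac2r\tanh(\tfrac{tr}2)\,\mu(Y)\bigr).$$
Expanding in $t$ gives the first formula. Expanding in $\frac2r\tanh\frac{tr}2$ gives the second. If $Y$ has square zero, then $\mu(Y)\in S^2(YW)$ and $YW$ is isotropic, so no ordering is involved. ∎

### 3.2. The cases with $\alpha>0$

In this subsection $\alpha>0$ and $n,p,q\ge4$. We use coordinates in which the forms are standard. Let $x\in\mathbb R^n$, $x_1\in\mathbb R^p$, $x_2\in\mathbb R^q$ and $\xi\in\mathbb C^n$ be independent standard Gaussian vectors, with $\mathbb E\,\xi\xi^*=1$. Table 3 defines a random Hermitian element $Y\in\mathfrak p$.

**Table 3.** The random elements.

| Case | $Y$ | $Y$ as a function of $Q$ | $r$ | $G_0$ |
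|---|---|---|---|---|
| $\mathbb R'$ | $xx^\top$ | $\frac12x^\top Qx$ | $\lVert x\rVert^2$ | $GL_n(\mathbb R)$ |
| $\mathbb C'$ | $\xi\xi^*$ | $\xi^*Q\xi$ | $\lVert\xi\rVert^2$ | $GL_n(\mathbb C)$ |
| $\mathbb H'$ | $\xi\xi^*+(\xi\xi^*)^\dagger$ | $\xi^*Q\xi$ | $\lVert\xi\rVert^2$ | $GL_{n/2}(\mathbb H)$ |
| S′ | $\xi\xi^*-(\xi\xi^*)^\dagger$ | $\xi^*Q\xi$ | $(\lVert\xi\rVert^4-\lvert\xi^\top\xi\rvert^2)^{1/2}$ | $O_n(\mathbb C)$ |
| O | $\sqrt{-1}(x_1x_2^\top-x_2x_1^\top)$ | $\sqrt{-1}\,x_2^\top Qx_1$ | $\lVert x_1\rVert\lVert x_2\rVert$ | $O_{p,q}$ |

Here $G_0$ is a real Lie group with maximal compact subgroup $K_0\subset K$. Its Lie algebra is the real form of $\mathfrak g$ spanned by the skew-Hermitian elements of $\mathfrak k$ and the Hermitian elements of $\mathfrak p$. The table has the following properties.

**(a)** We have $\mathbb E\,e^{tY}=\det(1-tQ)^{-\alpha}$, by the Gaussian integral. That is, $f_d=\mathbb E\,Y^d/d!$.

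**(b)** On $W$, the nonzero eigenvalues of $Y$ are $\pm r$, each with the multiplicity $\nu$ of Table 2.

**(c)** The element $y=Y/r$ lies in a single $K_0$-orbit $\mathcal O$. In the first three rows, $\mathcal O$ consists of the orthogonal projections onto real, complex or quaternionic lines. In the last two, it consists of the elements $\sqrt{-1}\,a\wedge b$ with $a,b$ real and orthonormal, where $a\in\mathbb R^p$ and $b\in\mathbb R^q$ in Case O. Since the law of $Y$ is $K_0$-invariant, $y$ is uniform on $\mathcal O$ and independent of $r$.

**(d)** We have $\mathbb E\,r^l=\gamma_l$ in the degrees used. These are moments of chi-square variables. In Case S′, $r^2$ is the Gram determinant of two standard real Gaussian vectors. It is therefore distributed as $\chi^2_n\chi^2_{n-1}$ with independent factors, and
$$\mathbb E\,r^{2j}=4^j(\tfrac n2)_j(\tfrac{n-1}2)_j=(n-1)_{2j}.$$

Taking expectations in the first formula of Lemma 3.3, we obtain
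$$\omega(X_d)=\sum_l\frac{\gamma_d}{\gamma_l}\,a_\nu(d,l)\,\mathsf w\mu(f_l).\tag{3.1}$$

**Lemma 3.4.** *We have $\mathsf w\mu(g_{l,0})=\omega(D_l)$.*

*Proof.* First let $\alpha=1/2$. In Case $\mathbb R'$, let $(\ ,\ )$ be the symplectic form on $\mathcal V$. Take a standard real Gaussian vector $\zeta$ in an orthonormal basis for the symmetric form $(\,\cdot\,,\theta\,\cdot\,)$, and put $Z=\frac12(\zeta,B\zeta)$. In Case O, put
$$Z=\tfrac12\bigl(\xi^\top J_nA_1\xi+\bar\xi^\top A_2J_n^{-1}\bar\xi\bigr).$$
In both cases $Z$ is a random element of $\mathfrak m$, and the Gaussian integral gives $g_{l,0}=\mathbb E\,Z^l/l!$. The component of $Z$ in each symplectic summand of $\mathfrak m$ has rank at most one. So $Z$ has square zero on $W$, and the last assertion of Lemma 3.3 applies.

Now let $\alpha=1$. Take a standard complex Gaussian vector $\zeta\in\mathcal V$. Let $Z\in\mathfrak m$ be the function $\zeta^*\theta B\zeta$, and put $\tau=\zeta^*\theta\zeta$. Then $\mathbb E\,e^{t(Z+u\tau)}=\det(1-t\theta(B+u))^{-1}$, so
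$$\mathbb E\,\tau^iZ^{l-i}/(l-i)!=i!\,g_{l,i}.\tag{3.2}$$

In Case $\mathbb C'$ the matrix of $Z$ is $\zeta\zeta^*\theta$, and we put $\rho=\tau$. In Cases S′ and $\mathbb H'$, write $\zeta^*\theta=(\zeta',\cdot\,)$. The matrix of $Z$ is then $\zeta\zeta^*\theta-(\zeta\zeta^*\theta)^\dagger$. It maps $\mathcal V$ into the span of $\zeta,\zeta'$, where its eigenvalues are $\pm\rho$ with
$$\rho^2=\tau^2-(\zeta,\zeta)(\zeta',\zeta').$$
In all three cases $Z$ is almost surely semisimple on $W$, with nonzero eigenvalues $\pm\rho$ of multiplicity $n$. Lemma 3.3 gives
$$\mathsf w\mu(g_{l,0})=\sum_jb_n(l,l-2j)\ \omega\operatorname{sym}\mathbb E\,\frac{\rho^{2j}Z^{l-2j}}{(l-2j)!}.\tag{3.3}$$
In Cases $\mathbb C'$ and S′ we have $\rho^2=\tau^2$, and (3.2) finishes the proof.

In Case $\mathbb H'$, the covariances of $\zeta$ with itself and of $\zeta'$ with itself vanish. The mixed covariance $\mathbb E\,(\zeta,a)(\zeta',b)=(a,\theta b)$ is alternating in $a,b$. By Wick's formula, $\mathbb E$ on polynomials is therefore invariant under $SL_2$ acting on the pair $\zeta,\zeta'$. The element $Z=(\zeta',B\zeta)$ is invariant as well.

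The Gram matrix of $\zeta,\zeta'$ transforms as a vector in $\mathbb C^3$ with squared length $\rho^2$, and $\tau$ is one of its orthonormal coordinates. The average of $\tau^{2j}$ over $SU_2$ is thus $\rho^{2j}/(2j+1)$. So we may replace $\rho^{2j}$ by $(2j+1)\tau^{2j}$ in (3.3), and (3.2) applies again. ∎

**Lemma 3.5.** *The elements $X_d$ commute with each other.*

*Proof.* We claim that $e^{sy}e^{ty'}$ and $e^{ty}e^{sy'}$ are $K_0$-conjugate for all $y,y'\in\mathcal O$ and $s,t\in\mathbb R$.

First let $y,y'$ be real symmetric $2\times2$ matrices with the same eigenvalues. Every real $2\times2$ matrix is conjugate to its transpose by a reflection, as one sees by diagonalizing its symmetric part. So one reflection carries $e^{sy}e^{ty'}$ to $e^{ty'}e^{sy}$. A second reflection exchanges $y$ and $y'$. Hence a rotation carries $e^{sy}e^{ty'}$ to $e^{ty}e^{sy'}$.

In the first three rows of Table 3, any two lines have unit generators with real inner product. This reduces the claim to the computation just made.

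In the last two rows, $y$ and $y'$ lie in a subalgebra
$$\mathfrak o_4(\mathbb C)\simeq\mathfrak{sl}_2(\mathbb C)\oplus\mathfrak{sl}_2(\mathbb C)\qquad\text{or}\qquad\mathfrak o_{2,2}\simeq\mathfrak{sl}_2(\mathbb R)\oplus\mathfrak{sl}_2(\mathbb R),$$
compatibly with the Cartan decompositions. The self-dual and anti-self-dual parts of a decomposable bivector have equal norms. So in each summand the components of $y,y'$ are Hermitian matrices with the same eigenvalues. In $\mathfrak{sl}_2(\mathbb C)$ they can be made simultaneously real by $SU_2$. Applying the computation in each summand proves the claim.

Let $\lambda_s$ be the law of $e^{sy}$ on $G_0$, for uniform $y\in\mathcal O$. The convolutions $\lambda_s*\lambda_t$ and $\lambda_t*\lambda_s$ are invariant under $K_0$-conjugation, so the claim shows that they are equal. Identify $U(\mathfrak g)$ with the distributions supported at the identity, and differentiate at $s=t=0$. We find that the elements $\mathbb E\,y^d\in U(\mathfrak g)$ commute. By (a), (c) and (d), we have $X_d=\gamma_d\,\mathbb E\,y^d/d!$. ∎

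### 3.3. Small dimensions and negative $\alpha$

We conclude by interpolating in the dimensions, as in [D].

*Proof of Theorem 3.1.* Suppose that $\alpha>0$ and $n,p,q\ge4$. Assertion (1) follows from (3.1) and Lemmas 3.2 and 3.4. Lemma 3.5 gives $[X_d,X_{d'}]=0$, and hence $\omega([C_d,C_{d'}])=0$. By (1.1), we get $[C_d,C_{d'}]=0$ when $n\gg m$ in the primed cases, and when $p,q\gg n$ in Case O.

Fix $d,d'$ and one of these three equations. Pull it back by symmetrization to $S(W)$, $S(\mathfrak g)$ or $S(\mathfrak m)$. The products are then given by the Moyal and Campbell–Hausdorff formulas, which use only the symplectic form, the bracket and permutations of tensor factors. The elements $f_d$ and $g_{l,i}$ are universal polynomials in traces, since $\det(1-A)^{-\alpha}=\exp(\alpha\sum_j\operatorname{tr}A^j/j)$.

The equation therefore asserts the vanishing of finitely many tensors in $\mathcal U$, $\mathcal V$ and their duals. Each tensor is a linear combination of Brauer diagrams, with at most one $\theta$ on each $\mathcal V$-strand. Closed loops contribute $n$, $m$ or $\operatorname{tr}\theta$. So the coefficients are polynomials in the dimension vector, which is $(n,k)$ or $(n,p,q)$.

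When all dimensions are large, these diagrams are linearly independent by the second fundamental theorem. Thus the coefficients vanish on a Zariski dense set, and so they vanish identically. This proves the theorem for $\alpha>0$ in all dimensions.

An identity of diagrams also holds for super vector spaces, with dimensions and traces replaced by superdimensions and supertraces [D, §§9–10]. Take $\mathcal U$ and $\mathcal V$ purely odd. Then $W$, $\mathfrak g$ and $\mathfrak m$ are still purely even, so we obtain an identity for an ordinary see-saw pair. The following changes occur.

- Symmetric and alternating forms are exchanged. Cases $\mathbb R',\mathbb C',\mathbb H'$, S′, O become $\mathbb H',\mathbb C',\mathbb R'$, O′, S respectively.
- The dimensions and the traces in the generating functions change sign. In all the formulas of §3.1 this amounts to $\alpha\mapsto-\alpha$.
- The trace form changes sign, so $Q,B,A_i$ are replaced by their negatives. This multiplies both $X_d$ and $C_d$ by $(-1)^d$.

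These are exactly the five entries of Table 2 with $\alpha<0$. ∎
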